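# The Harmonic $k$-Server Algorithm on Ultrametrics via Random Thinning

Claude

*Autonomous unpublished manuscript*

## Abstract

Harmonic is a memoryless algorithm for the $k$-server problem. It answers a request by moving a random server, chosen with probability inversely proportional to its distance from the request. Raghavan and Snir showed that its competitive ratio can be arbitrarily close to $k(k+1)/2$, and a long-standing conjecture says that it is never larger. The conjecture is known for two servers and for lazy adversaries. For general $k$ and unrestricted adversaries, the best published upper bound is Huang's recent $2k^4$.

We prove the conjecture, with its exact constant and for every $k$, on all *ultrametric* spaces, and hence on the leaves of hierarchically separated trees of any depth, degree and separation. The bound holds against adaptive online adversaries and is tight on this class. Our potential function gives each cluster a weight equal to the reciprocal of the normalizing sum of a regularized harmonic lottery. It charges this weight for the expected time that the cluster remains overloaded while the algorithm's servers are deleted at random. For general metrics the conjecture remains open.

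## 1 Introduction

The $k$-server problem [MMS90] is a central problem of online computation. An algorithm controls $k$ servers in a metric space and receives requests one at a time. It must bring a server to each request before seeing the next, and it pays the total distance traveled.

The work function algorithm was recently shown to be $k$-competitive [CKZ26], which is optimal among deterministic algorithms. Its decisions, however, depend on the whole history. At the other extreme is the Harmonic algorithm of Raghavan and Snir [RS94], which looks only at the current distances $\delta_1,\dots,\delta_k$ from the servers to the request and moves server $i$ with probability proportional to $1/\delta_i$. Under this rule every server contributes the same amount to the expected cost, however remote it is. The first example below shows the price of this simplicity.

**Example 1.** There are $k+1$ points. Two of them are at distance $1$, and all other distances equal a large number $D$. An adversary shuttles one server between the two nearby points and leaves its other servers on the remote points. Harmonic occasionally calls in a remote server and must then pay to send one back. Its cost per move of the adversary tends to $k(k+1)/2$ as $D$ grows.

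**Example 2.** A provider moves $k$ copies of a service between machines. Machines are grouped into racks, racks into data centers, and data centers into regions. The cost of a move is determined by the smallest group containing both machines, and it grows with the group.

Both examples are *ultrametrics*, meaning that $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all points $x,y,z$. Example 1 is conjectured to be the worst case over all metrics (see [RS94, CFK20]). For many years the known upper bounds were exponential in $k$ [Gro91, BG00], until Huang [Hua26] proved a bound of $2k^4$. To our knowledge, no quadratic bound was known even for ultrametrics. We ask

> *Can a deeper hierarchy make Harmonic perform worse than it does in Example 1?*

### 1.1 Challenges

**Random walks.** Suppose that Harmonic and the adversary differ in one server. Then the uncovered point performs a reversible random walk, and electrical network theory describes its cost. This gives the bound $k(k+1)/2$ against a *lazy* adversary, which moves only when the two configurations coincide [BCNR02]. A general adversary can keep many points uncovered and choose which one to request next, so a single walk no longer describes the process. Laziness cannot simply be assumed either, since it is not always optimal against memoryless algorithms [Pes04].

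**Adding up misplaced servers.** It is natural to match the two configurations and pay for each pair separately. But misplaced servers are removed in parallel. On a uniform metric with unit distances, Harmonic gets rid of $m$ misplaced servers at expected cost $k(1+\frac12+\dots+\frac1m)$, much less than $km$. Overpaying is harmful, because a request elsewhere may create new misplaced servers, and the potential must then cover their inflated price.

**No slack.** Example 1 is tight, and it can be placed inside a cluster at any level of a hierarchy. An argument for the exact constant therefore cannot lose even a small factor per level.

### 1.2 Our Contributions

The facility location mechanism of Chen, Gravin and Im [CGI24] also uses the inverse-distance lottery, with every distance padded by a parameter $\Delta$, and its analysis is organized around the normalizing sum of that lottery. We use a similar regularized sum as a tool of analysis and leave the algorithm unchanged. We round distances up to $\Delta$ instead of adding $\Delta$, evaluate the sum on the *adversary's* servers, and use a separate $\Delta$ for each cluster, namely its diameter. The resulting weights satisfy an exact identity between consecutive levels (Claim 3.1).

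To handle many misplaced servers, we give Harmonic's servers independent exponential lifetimes in a thought experiment. A cluster is charged only while one of its children is overloaded and there is no overload higher in the hierarchy. Overloads that disappear together are thus paid for once.

**Results.** On every ultrametric and for every $k$, Harmonic is $k(k+1)/2$-competitive against adaptive online adversaries (Theorem 4.1). No additive constant is needed when both sides start from the same configuration. By Example 1, no smaller ratio holds for all ultrametrics (Claim 4.6), so this determines the competitive ratio of Harmonic on the class. We do not prove the conjecture for general metrics, and we do not improve Huang's bound there.

### 1.3 Other Related Work

Chrobak and Larmore [CL92] proved the conjectured ratio $3$ for two servers. Grove [Gro91] first showed that Harmonic is competitive for every $k$, and Bartal and Grove [BG00] obtained $O(2^k\log k)$. The closest work to ours is that of Huang [Hua26], whose potential combines a corrected electrical energy with the distances from online servers to assigned adversary locations.

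Coppersmith, Doyle, Raghavan and Snir [CDRS93] gave a different memoryless algorithm that is $k$-competitive on resistive spaces, which include ultrametrics. Our result thus concerns Harmonic itself, rather than the best memoryless algorithm for these spaces. Harmonic has also been analyzed for the generalized $k$-server problem on uniform metrics [CFK20]. See [Kou09] for a survey.

Our potential integrates a set function over a randomly thinned set. This operation is known in cooperative game theory, where it gives the potential of Hart and Mas-Colell [HM89]. We need no results from that theory.

### 1.4 Roadmap

Section 2 sets up the model. Section 3 constructs the potential. Section 4 bounds its change when Harmonic moves and when the adversary moves, and verifies tightness. Section 5 discusses what remains open. The appendix proves a standard fact about exponential random variables.

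## 2 Preliminaries

Let $(\mathcal M,d)$ be an ultrametric space. We write $S=(s_1,\dots,s_k)$ for the positions of Harmonic's servers and $A$ for the multiset of the adversary's $k$ positions. Several servers may share a point, and all counts are with multiplicity.

An *adaptive online adversary* [BBKTW94] plays for a bounded number of rounds. In each round it sees the past, chooses a request $r$, and moves its own servers so that $r\in A$. Harmonic then serves $r$. Harmonic is $c$-competitive if its expected cost is at most $c$ times the adversary's expected cost, plus a constant depending only on the initial configurations.

After conditioning on its random choices, we may assume that the adversary is deterministic. Only finitely many histories are then possible, so **we may assume that $\mathcal M$ is finite**. We also assume that it has at least two points.

**Clusters.** A *cluster* is a closed ball of $\mathcal M$, regarded as a set. The clusters form a tree under inclusion, whose root is $\mathcal M$ and whose leaves are the single points. The other clusters, including the root, are *internal*. Let $\Delta_v$ be the diameter of a cluster $v$, and let $v^{\uparrow}$ be its parent. Points in different children of $v$ are at distance exactly $\Delta_v$. A point $a\notin v$ is at the same distance $d(a,v)>\Delta_v$ from every point of $v$. For $a\in v$ we put $d(a,v)=0$.

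**Harmonic algorithm.**

> **Algorithm 1: Harmonic**
>
> **Data:** server positions $S$ and a request $r$.
>
> If some server is at $r$, do nothing. Otherwise let $\delta_i=d(s_i,r)$ and $\tau=\big(\sum_i 1/\delta_i\big)^{-1}$, and move server $i$ to $r$ with probability $\tau/\delta_i$.

An uncovered request costs $k\tau$ in expectation. Let $S^{i\to r}$ be the configuration after server $i$ has moved. For a function $F$ of the configuration, define its *drift* by
$$
\mathcal LF(S)=\sum_{i=1}^k\frac{F(S^{i\to r})-F(S)}{\delta_i}.
$$
The expected change of $F$ during the move is $\tau\,\mathcal LF(S)$.

## 3 Weights and Thinning

### 3.1 Harmonic weights

For a cluster $v$, let
$$
N_v=|A\cap v|,\qquad P_v=\sum_{a\in A,\ a\notin v}\frac1{d(a,v)} .
$$
We call $N_v$ the *capacity* of $v$. The *weight* $y_v$ of an internal cluster is defined by
$$
\frac1{y_v}=\frac1{\Delta_v}+\sum_{a\in A}\frac1{\max\{d(a,v),\Delta_v\}}=\frac{N_v+1}{\Delta_v}+P_v. \tag{1}
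$$
This is the normalizing sum of the harmonic lottery over $A$ and one extra point of $v$, with distances rounded up to $\Delta_v$. Leaves have weight $0$. Note that $y_v\le\Delta_v/(N_v+1)$, with equality at the root.

**Claim 3.1.** *If $c$ is an internal child of $v$, then*
$$
\frac1{y_c}-\frac1{y_v}=(N_c+1)\Big(\frac1{\Delta_c}-\frac1{\Delta_v}\Big), \tag{2}
$$
$$
\frac{y_c}{\Delta_c}-\frac{y_v}{\Delta_v}=(y_v-y_c)\,\frac{P_c}{N_c+1}. \tag{3}
$$
*In particular, weights decrease from the root towards the leaves.*

*Proof.* Since $P_c=P_v+(N_v-N_c)/\Delta_v$, we have
$$
\frac1{y_v}=\frac{N_c+1}{\Delta_v}+P_c\qquad\text{and}\qquad \frac1{y_c}=\frac{N_c+1}{\Delta_c}+P_c .
$$
Subtracting gives (2). Multiplying the two equations by $y_v$ and $y_c$ respectively, and then subtracting, gives (3). ∎

### 3.2 Random thinning

Give Harmonic's servers independent exponential lifetimes $E_1,\dots,E_k$ of mean $1$. The *survivors* at time $x\ge0$ are $T_x=\{i:E_i>x\}$. This time is unrelated to the request sequence, and no server moves during the experiment. We ignore the null event that two lifetimes coincide or that one is zero.

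**Fact 3.2.**

(a) *For every server $i$ and every family $\mathcal F$ of subsets of $[k]\setminus\{i\}$,*
$$
\int_0^\infty\Pr\big[i\in T_x,\ T_x\setminus\{i\}\in\mathcal F\big]\,dx=\Pr[T_{E_i}\in\mathcal F].
$$

(b) *Let $m$ be the first time at which $T_x$ belongs to a given family that contains $\emptyset$. Conditioned on $T_m$, the remaining lifetimes of the servers in $T_m$ are independent exponentials of mean $1$.*

The proof is in Appendix A.

For a set $T$ of servers, a cluster $c$ is *overloaded* if it contains more than $N_c$ servers of $T$, and *full* if it contains exactly $N_c$. The set $T$ **fits at** an internal cluster $v$ if no child of $v$, and no child of an ancestor of $v$, is overloaded. This property is preserved when servers are deleted. Define
$$
m_v=\min\{x\ge0: T_x\text{ fits at }v\},\qquad f_v=\mathbb E[m_v].
$$
For the root we adopt the convention that every set fits at $v^\uparrow$, so that $m_{v^\uparrow}=f_{v^\uparrow}=0$.

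Clearly $m_v\ge m_{v^\uparrow}$. We call $v$ **active** during the interval $[m_{v^\uparrow},m_v)$. Equivalently, $v$ is active when the survivors fit at $v^\uparrow$ and overload some child of $v$. The expected length of this interval is
$$
p_v=f_v-f_{v^\uparrow}\ge0 .
$$

If $m_v>0$, the server that dies at time $m_v$ is *critical* for $v$. Every cluster that prevents fitting just before $m_v$ contains this server and is full at time $m_v$. In particular, if $m_v>m_{v^\uparrow}$, then the critical server lies in $v$.

These definitions, and the next claim, make sense for arbitrary nonnegative integer capacities, whether or not they come from a configuration $A$. From now on, sums over $u$ range over internal clusters.

**Claim 3.3.** *Let $c$ be a cluster other than the root. At any time, the number of active clusters $u\subseteq c$ is at most the number of survivors in $c$. Moreover, $\sum_{u\subseteq c}p_u\le N_c$.*

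*Proof.* A proper descendant of an active cluster is not active, so active clusters are pairwise disjoint. Each of them contains a survivor. This proves the first statement.

No $u\subseteq c$ is active before time $m_{c^\uparrow}$. At that time $c$ contains at most $N_c$ survivors, and each has expected remaining lifetime $1$ by Fact 3.2(b). Integrating the first statement over time proves the second. ∎

### 3.3 The potential

We define
$$
\Psi(S,A)=\sum_u y_u\,p_u .
$$
The potential is nonnegative. It vanishes when the two configurations coincide, because then no cluster is overloaded.

We will repeatedly split this sum along a path. Let $v=w_0\supset w_1\supset\dots\supset w_\ell$ be the path from an internal cluster $v$ down to a leaf. We abbreviate the subscript $w_j$ to $j$. The children of $w_j$ other than $w_{j+1}$ are the *side clusters* at level $j$. Since $y_\ell=0$, summation by parts gives
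$$
\sum_{u\subseteq v}y_up_u=\sum_{j=0}^{\ell-1}(y_j-y_{j+1})f_j\;-\;y_vf_{v^\uparrow}\;+\sum_{K\text{ side}}\ \sum_{u\subseteq K}y_up_u . \tag{4}
$$

## 4 Competitive Ratio

**Theorem 4.1.** *On every ultrametric, against every adaptive online adversary,*
$$
\mathbb E[\mathrm{cost}(\text{Harmonic})]\le\frac{k(k+1)}2\,\mathbb E[\mathrm{cost}(\text{adversary})],
$$
*provided that both start from the same configuration. Otherwise the same bound holds with an additive term of $k(k+1)/2$ times the cost of a minimum matching between the initial configurations.*

The theorem follows from two lemmas, which we prove in Sections 4.1 and 4.2.

**Lemma 4.2.** *If $r\in A$ and Harmonic has no server at $r$, then $\mathcal L\Psi\le-\frac1{k+1}$.*

**Lemma 4.3.** *If $A'$ is obtained from $A$ by moving one server from $a$ to $a'$, then $\Psi(S,A')-\Psi(S,A)\le\frac12 d(a,a')$.*

*Proof of Theorem 4.1.* Let $\Phi=k(k+1)\Psi$. By Lemma 4.3, the adversary's moves increase $\Phi$ by at most $k(k+1)/2$ times their cost. By Lemma 4.2, a move of Harmonic decreases $\Phi$ in expectation by at least $k\tau$, which is its expected cost. Summing over the rounds and using $\Phi\ge0$ gives the bound, with the initial value of $\Phi$ as the additive term. That value is $0$ for equal configurations, and Lemma 4.3 bounds it in general. ∎

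### 4.1 Moves of Harmonic

Fix $r$ as in Lemma 4.2, and let $w_0\supset\dots\supset w_\ell=\{r\}$ be the path from the root. We first show that the side clusters in (4) can only help.

**Claim 4.4.** *If an internal cluster $u$ is contained in a side cluster, then $\mathcal Lp_u\le0$.*

*Proof.* Let the side cluster be at level $j$, and put $c=w_{j+1}$. Every cluster that matters for fitting at $u$ or $u^\uparrow$ either contains $c$ or is disjoint from it. Hence moving a server from $c$ to $r$ does not change $p_u$.

Now let $s_i\notin c$, and let $S^{-i}$ be the configuration with server $i$ deleted. A server placed at $r$ does not affect the children of $u$, and can only make it harder to fit at $u^\uparrow$. Therefore $p_u(S^{i\to r})\le p_u(S^{-i})$.

For any internal cluster $v$, Fact 3.2(a) gives
$$
\begin{aligned}
f_v(S)-f_v(S^{-i})&=\int_0^\infty\Pr[\,i\in T_x,\ T_x\text{ does not fit at }v,\ T_x\setminus\{i\}\text{ does}\,]\,dx\\
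&=\Pr[\,i\text{ is critical for }v\,].
\end{aligned}
$$
Put $\kappa(v)=1/\delta_i$ if the critical server $i$ for $v$ exists and lies outside $c$, and $\kappa(v)=0$ otherwise. We obtain
$$
\mathcal Lp_u\le\mathbb E\big[\kappa(u^\uparrow)-\kappa(u)\big].
$$
If $m_u=m_{u^\uparrow}$, the two values of $\kappa$ agree. Otherwise the critical server for $u$ lies in $u$, so $\kappa(u)=1/\Delta_j$. Every server outside $c$ is at distance at least $\Delta_j$ from $r$, so $\kappa(u^\uparrow)\le1/\Delta_j$. ∎

We turn to the path. For $0\le j<\ell$, the cluster $w_{j+1}$ and the side clusters at levels $0,\dots,j$ partition $\mathcal M$. Call them the *blocks* at level $j$. Capacities coming from $A$ are additive, so a set fits at $w_j$ exactly when it overloads none of these blocks.

Let $F_j$ be the event that $w_{j+1}$ is full at time $m_j$. Let $\kappa_j=1/\delta_i$ if server $i$ is critical for $w_j$, and let $\kappa_j=0$ if $m_j=0$. If the critical server lies in $w_{j+1}$, then $w_{j+1}$ was the overloaded block just before $m_j$, and so $F_j$ holds. Thus
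$$
\text{if }F_j\text{ fails, the critical server for }w_j\text{, if any, lies outside }w_{j+1}. \tag{5}
$$
Define
$$
\xi_j=\begin{cases}P_{j+1}/(N_{j+1}+1)&\text{if }F_j\text{ holds},\\ -\kappa_j&\text{otherwise.}\end{cases}
$$

**Claim 4.5.** *For $0\le j<\ell$ we have $\mathcal Lf_j\le\mathbb E[\xi_j]$.*

*Proof.* Put $c=w_{j+1}$. In this proof, "fits" means "fits at $w_j$". We have $f_j=\int_0^\infty\Pr[T_x\text{ does not fit}]\,dx$, and we compare $S$ with $S^{i\to r}$ using the same lifetimes.

If $s_i\in c$, nothing changes. If $s_i\notin c$, the move changes whether $T_x$ fits in exactly two situations, both described in the configuration $S$.

1. *Server $i$ is alive, $T_x$ fits, and $c$ is full.* The move destroys the fit. This situation occurs only if $F_j$ holds and $i\in T_{m_j}$. It then lasts from $m_j$ until the first death among $i$ and the $N_c$ survivors in $c$. By Fact 3.2(b), its expected duration is $\Pr[F_j,\ i\in T_{m_j}]/(N_c+1)$.

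2. *Server $i$ is alive, $T_x$ does not fit, $T_x\setminus\{i\}$ fits, and $c$ is not full.* The move creates a fit. By Fact 3.2(a), the expected duration of this situation is the probability that $i$ is critical for $w_j$ and $F_j$ fails.

Divide by $\delta_i$, sum over $i$, and use (5). This gives
$$
\mathcal Lf_j=\mathbb E\Bigg[\frac{\mathbf 1[F_j]}{N_c+1}\sum_{i\in T_{m_j},\ s_i\notin c}\frac1{\delta_i}\Bigg]-\mathbb E\big[\kappa_j\,\mathbf 1[F_j\text{ fails}]\big].
$$
At time $m_j$, each block $K\ne c$ contains at most $N_K$ survivors, all at distance $d(r,K)$ from $r$. The inner sum is therefore at most $\sum_{K\ne c}N_K/d(r,K)=P_c$. ∎

*Proof of Lemma 4.2.* By (4) and Claims 4.4 and 4.5, it suffices to show that, for every outcome of the lifetimes,
$$
\sum_{j=0}^{\ell-1}(y_j-y_{j+1})\,\xi_j\le-\frac1{k+1}. \tag{6}
$$
Put $m_{-1}=0$. The root is full at time $0$, so we regard $F_{-1}$ as true. The event $F_{\ell-1}$ fails, because the leaf $\{r\}$ has positive capacity and contains none of Harmonic's servers. For $0\le j\le\ell$ define
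$$
D_j=\frac1{k+1}+\sum_{q=0}^{j-1}(y_q-y_{q+1})\,\xi_q,\qquad
\beta_j=\begin{cases}1/\Delta_j&\text{if }F_{j-1}\text{ holds},\\ \kappa_{j-1}&\text{otherwise.}\end{cases}
$$
By (5), $\beta_j\le1/\Delta_j$ for all $j<\ell$.

We prove by induction that $D_j\le y_j\beta_j$. For $j=0$, both sides equal $1/(k+1)$. The step from $j$ to $j+1$ has three cases.

1. *$F_j$ holds.* Then $w_{j+1}$ is internal, and (3) gives
$$
D_{j+1}\le\frac{y_j}{\Delta_j}+(y_j-y_{j+1})\frac{P_{j+1}}{N_{j+1}+1}=\frac{y_{j+1}}{\Delta_{j+1}}=y_{j+1}\beta_{j+1}.
$$

2. *$F_j$ fails and $m_j>m_{j-1}$.* The critical server for $w_j$ lies in $w_j$, and by (5) it lies outside $w_{j+1}$. Hence $\kappa_j=1/\Delta_j\ge\beta_j$, and
$$
D_{j+1}\le y_j\kappa_j-(y_j-y_{j+1})\kappa_j=y_{j+1}\beta_{j+1}.
$$

3. *$F_j$ fails and $m_j=m_{j-1}$.* At this time no child of $w_j$ is overloaded, and $w_{j+1}$ is strictly below its capacity. So $w_j$ is not full, which means that $F_{j-1}$ fails. Thus $\beta_j=\kappa_{j-1}=\kappa_j$, and the calculation of case 2 applies.

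Since $y_\ell=0$, we conclude that $D_\ell\le0$, which is (6). ∎

### 4.2 Moves of the Adversary

*Proof of Lemma 4.3.* Assume $a\ne a'$. Let $v$ be the smallest cluster containing both points, so that $\Delta_v=d(a,a')$. The move changes capacities and weights only for clusters strictly inside $v$. It therefore leaves unchanged $y_v$, $N_v$, $f_{v^\uparrow}$, and all terms $y_up_u$ with $u\not\subseteq v$.

We pass from the capacities and weights of $A$ to those of $A'$ in four steps, and bound the increase of $\sum_{u\subseteq v}y_up_u$ in each. In Steps 1 and 2 the path is $v=w_0\supset\dots\supset w_\ell=\{a\}$, and $N_j\ge1$ and $y_j$ refer to $A$.

**Step 1: lower the capacities of $w_1,\dots,w_\ell$ by one.** Call the new capacities $N^-$. For $u$ inside a side cluster, fitting at $u^\uparrow$ becomes harder, while the children of $u$ keep their capacities. So $p_u$ does not increase.

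For a path cluster $w_j$ with $j<\ell$, consider the survivors at the old time $m_j$. If they do not fit at $w_j$ under $N^-$, then one of $w_1,\dots,w_{j+1}$ is full under the old capacities. Those capacities are additive, and no child of $w_0,\dots,w_j$ is overloaded, so $w_{j+1}$ is full as well. The first death among its $N_{j+1}$ survivors makes the set fit under $N^-$. Hence $f_j$ increases by at most $1/N_{j+1}$. By (4), the increase in this step is at most
$$
\sum_{j=1}^{\ell}\frac{y_{j-1}-y_j}{N_j}. \tag{7}
$$

**Step 2: raise the weights.** For each internal $u\subseteq v$, replace the term of the moving server in (1) by $1/\Delta_v$, and call the resulting weight $y^-_u$. Let $j(u)<\ell$ be the largest $j$ with $u\subseteq w_j$. Then
$$
\frac1{y_u}-\frac1{y_u^-}=\gamma_{j(u)},\qquad\text{where }\gamma_j=\frac1{\Delta_j}-\frac1{\Delta_v}\ge0 .
$$
Put $\eta_j=y_j^--y_j$, so that $\eta_0=0$. The function $y\mapsto\gamma_jy^2/(1-\gamma_jy)$ is nondecreasing on $[0,y_j]$, and $y_u\le y_{j(u)}$. It follows that $y_u^--y_u\le\eta_{j(u)}$.

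For $1\le j<\ell$, write $\mu_j=1/\Delta_j-1/\Delta_{j-1}$. By (2),
$$
y_{j-1}-y_j=(N_j+1)\,\mu_j\,y_{j-1}y_j,\qquad y^-_{j-1}-y^-_j=N_j\,\mu_j\,y^-_{j-1}y^-_j .
$$
Since $y^-\ge y$, subtracting gives $\eta_j-\eta_{j-1}\le(y_{j-1}-y_j)/(N_j+1)$. Therefore
$$
y_u^--y_u\le\sum_{j=1}^{j(u)}\frac{y_{j-1}-y_j}{N_j+1}.
$$
Claim 3.3, applied with the capacities $N^-$, gives $\sum_{u\subseteq w_j}p_u\le N_j-1$ for $j\ge1$. So the increase in this step is at most
$$
\sum_{j=1}^{\ell-1}(y_{j-1}-y_j)\,\frac{N_j-1}{N_j+1}. \tag{8}
$$
We have $\frac1n+\frac{n-1}{n+1}\le1$ for every $n\ge1$. Hence (7) and (8) add up to at most $\sum_{j=1}^{\ell}(y_{j-1}-y_j)=y_v$.

**Step 3: pass to the weights $y'$ of $A'$.** For $u\subseteq v$ we have $\max\{d(a',u),\Delta_u\}\le\Delta_v$, so $y'_u\le y_u^-$. The sum does not increase. The new weights decrease towards the leaves, and they are at most $y'_v=y_v$ inside $v$.

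**Step 4: pass to the capacities $N'$ of $A'$.** Now let $v=w_0\supset\dots\supset w_\ell=\{a'\}$ denote the path to $a'$. This step raises the capacities of $w_1,\dots,w_\ell$ by one. No $f_j$ increases, so by (4) we only need to consider the side clusters.

Let $K$ be a side cluster at level $j$. Let $m'\le m^-$ be the first times at which the survivors fit at $w_j$ under $N'$ and $N^-$, respectively. A cluster $u\subseteq K$ can be active under $N'$ and inactive under $N^-$ only during $[m',m^-)$. By the first statement of Claim 3.3, the contribution of $K$ increases by at most
$$
y_v\cdot\mathbb E\int_{m'}^{m^-}\big|\{i\in T_x:s_i\in K\}\big|\,dx . \tag{9}
$$

Condition on $T_{m'}$, and suppose that $m'<m^-$. The clusters that prevent fitting under $N^-$ at time $m'$ are among $w_1,\dots,w_{j+1}$, and each is overloaded by exactly one server. Let $c$ be the smallest of them. It contains exactly $N'_c$ survivors, and the death of any one of these makes the set fit under $N^-$.

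For each survivor $i$ in $K$, the cluster $c$ contains a survivor other than $i$. Indeed, if $c=w_{j+1}$, then $c$ is disjoint from $K$ and contains a survivor. Otherwise $c$ contains both $K$ and $a'$, so $N'_c\ge N'_K+1\ge2$.

The contribution of $i$ to the integral in (9) is thus at most the minimum of two independent exponentials of mean $1$. This minimum has mean $1/2$. At time $m'$ there are at most $N'_K$ survivors in $K$, so (9) is at most $y_vN'_K/2$.

The side clusters are disjoint and avoid $a'$, so their capacities sum to at most $N_v-1$. The increase in this step is therefore at most $y_v(N_v-1)/2$.

Adding the four steps and using $y_v\le\Delta_v/(N_v+1)$, we obtain
$$
\Psi(S,A')-\Psi(S,A)\le y_v+\frac{N_v-1}2\,y_v=\frac{N_v+1}2\,y_v\le\frac{\Delta_v}2 .\qquad∎
$$

### 4.3 Tightness

For completeness, we verify the lower bound of Raghavan and Snir [RS94] on the ultrametric of Example 1.

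**Claim 4.6.** *For every $c<k(k+1)/2$ there is an ultrametric on $k+1$ points on which Harmonic is not $c$-competitive.*

*Proof.* Let $z,z'$ be the two nearby points in Example 1, where $D>1$. A phase begins with both sides leaving $z$ uncovered. The adversary moves its server from $z'$ to $z$, at cost $1$. It then keeps requesting Harmonic's uncovered point until that point is $z'$. The next phase exchanges the roles of $z$ and $z'$.

Let $kh$ be Harmonic's expected remaining cost in the phase when its uncovered point is $z$, and let $kg$ be the corresponding cost for a remote point. Conditioning on the first move gives
$$
h+\frac{(k-1)(h-g)}D=1,\qquad\frac{2g-h}D=1 .
$$
For $k=1$ only the first equation is needed. Thus a phase costs Harmonic
$$
kh=\frac{k(k+1)}{2+(k-1)/D}
$$
in expectation, which exceeds $c$ for large $D$. Playing enough phases overcomes any additive constant. By monotone convergence, this remains true if the game is stopped after a sufficiently large fixed number of requests. ∎

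## 5 Conclusions

We determined the competitive ratio of Harmonic on ultrametrics: it is exactly $k(k+1)/2$, so no hierarchy is worse than the two-level instance of Example 1. The regularized harmonic sums make the contributions of consecutive levels telescope. Random thinning replaces an arbitrary configuration by one that respects the adversary's capacities, so that those sums bound the rates at which servers enter a cluster.

The conjecture for general metrics remains open. Claims 4.4 and 4.5 rely on all points of a side cluster being equally far from the request, and we do not know how to replace this property. An $O(k^2)$ bound on general metrics, or the exact bound on the line, would be a natural next step.

## A Missing Proofs

*Proof of Fact 3.2.* (a) The set $T_x\setminus\{i\}$ is independent of $E_i$. Both $\Pr[E_i>x]$ and the density of $E_i$ at $x$ equal $e^{-x}$. Hence both sides equal
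$$
\int_0^\infty e^{-x}\,\Pr\big[T_x\setminus\{i\}\in\mathcal F\big]\,dx .
$$

(b) Condition on the identities and times of the first $q$ deaths, for any $0\le q\le k$. By memorylessness, the remaining lifetimes are independent exponentials of mean $1$. The conditioned information determines whether $m$ is the time of the $q$-th death (time $0$ if $q=0$), and in that case it also determines $T_m$. Summing over $q$ proves the statement. ∎
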